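\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,enumitem}
\setlist[enumerate]{label=$(\roman*)$}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Db}{D^b_{Coh}}
\newcommand{\dq}{/\!/}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{R\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ques}[Thm]{Question}
\numberwithin{equation}{section}

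\title[Formal lifting over noncommutative rings]{Formal lifting of dualizing complexes over noncommutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a Noetherian ring that satisfies a polynomial identity and is complete with respect to an ideal $I$. We prove that a dualizing complex for $A/I$ lifts uniquely to $A$, provided it places each simple module in a single degree and linked simple $A$-modules in the same degree. For commutative $A$ this condition is automatic, and we recover Lyu's formal lifting theorem. We prove a second lifting theorem for polycentral ideals in arbitrary left Noetherian rings. Neither theorem needs a base field or finiteness over the center, and both hold for pseudo-dualizing complexes. We give an application to catenarity, and show by example that lifting fails if no condition is imposed.
\end{abstract}

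\maketitle

\section{Introduction}

Rings are associative with $1$, modules are left modules, and ideals are two-sided. ``Noetherian'' means Noetherian on both sides, and ``finite'' means finitely generated. We study the following instance of Grothendieck's lifting problem.

\begin{Ques}\label{ques}
Let $A$ be a Noetherian ring, complete with respect to an ideal $I$. When is a dualizing complex for $A/I$ of the form $\RHom_A(A/I,K)$, with $K$ a dualizing complex for $A$?
\end{Ques}

For commutative $A$, Lyu \cite[Theorem 1.3]{Lyu} proved that the answer is ``always.'' For noncommutative $A$, the closest results we know concern graded or semilocal algebras over a field. Yekutieli and Zhang \cite[\S5]{YZ99} lift Auslander balanced dualizing complexes along a normal element of a connected graded algebra. Wu and Zhang \cite{WZ01}, building on Van den Bergh \cite{VdB97}, construct dualizing complexes over a class of complete semilocal algebras. That class includes the Noetherian ones satisfying a polynomial identity (PI). In these results the ring is graded or complete over an Artinian quotient.

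In this article we extend Lyu's theorem from commutative rings to Noetherian PI rings, for an arbitrary ideal $I$. Such rings need not be finite over their centers. As usual in the noncommutative theory, the second ring of a duality is allowed to differ from the first.

\begin{Def}\label{def:dual}
Let $A$ be a left Noetherian ring, $K\in\Db(A)$, and $B=\End_{D(A)}(K)$. We call $K$ \emph{pseudo-dualizing} if $\Ext^i_A(K,K)=0$ for $i\neq0$, the ring $B$ is left Noetherian, and $\RHom_A(-,K)$ is an anti-equivalence from $\Db(A)$ to $\Db(B)$. We call $K$ \emph{dualizing} if it also has finite injective dimension over $A$ and over $B$.
\end{Def}

The functor is described in \S\ref{sec:dual}. For algebras over a field, dualizing complexes are those of \cite[Definition 1.1]{YZ99}, for the pair $(A,B^{op})$. For commutative rings, the definition includes the dualizing and pseudo-dualizing complexes of \cite{Lyu}, which have $B=A$.

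\begin{Def}\label{def:type}
A \emph{degree function} on $A$ assigns an integer $d(S)$ to each isomorphism class of simple $A$-modules, so that $d(S)=d(S')$ whenever $\Ext^1_A(S,S')\neq0$. A complex $K$ has \emph{type} $d$ if $\Ext^i_A(S,K)=0$ for all simple $S$ and all $i\neq d(S)$. It is \emph{normalized} if it has type $0$.
\end{Def}

This normalization is modeled on the pre-balanced complexes of \cite{CWZ02}. If $A$ is $I$-adically complete, then $A$ and $A/I$ have the same simple modules. Our main result is the following.

\begin{Thm}[see Theorem \ref{thm:PI}]\label{thm:PI0}
Let $A$ be a Noetherian PI ring, complete with respect to an ideal $I$, and let $d$ be a degree function on $A$. Then $K\mapsto\RHom_A(A/I,K)$ is a bijection from the isomorphism classes of pseudo-dualizing (resp. dualizing) complexes of type $d$ for $A$ to those for $A/I$.

In particular, $A$ has a normalized dualizing complex if and only if $A/I$ has one.
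\end{Thm}

Over a commutative ring every function is a degree function, and every pseudo-dualizing complex in the sense of \cite{Lyu} has a type. So Theorem \ref{thm:PI0} contains Lyu's theorem; see Remark \ref{rem:comm}. When $A/I$ is semisimple, it recovers the existence of dualizing complexes in the PI case of \cite{WZ01}.

For polycentral ideals we can remove the polynomial identity. An ideal is \emph{polycentral} if it has generators $f_1,\dots,f_r$ with each $f_j$ central modulo $(f_1,\dots,f_{j-1})$.

\begin{Def}\label{def:restr}
A pseudo-dualizing complex $K$ for $A$ is \emph{restrictable} if, for every ideal $J$, the complex $K_J=\RHom_A(A/J,K)$ lies in $\Db(A/J)$, we have $\Ext^i_{A/J}(K_J,K_J)=0$ for $i\ne0$, and $\End_{D(A)}(K)\to\End_{D(A/J)}(K_J)$ is surjective.
\end{Def}

The complexes of \cite{Lyu} are all restrictable. Over a Noetherian PI ring, the restrictable complexes are exactly those of type $d$ for some degree function $d$ (Corollary \ref{cor:type}). Thus the condition in Theorem \ref{thm:PI0} is necessary and sufficient for a restrictable lift to exist.

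\begin{Thm}[=Theorem \ref{thm:central}]\label{thm:central0}
Let $A$ be a left Noetherian ring, complete with respect to a polycentral ideal $I$. Then $K\mapsto\RHom_A(A/I,K)$ is a bijection from the isomorphism classes of restrictable pseudo-dualizing (resp. dualizing) complexes for $A$ to those for $A/I$.
\end{Thm}

One would like to conclude simply that $A$ has a dualizing complex whenever $A/I$ does. This is false. Theorem \ref{thm:example} gives a Noetherian PI ring with no pseudo-dualizing complex whose quotient by a square-zero ideal is commutative and regular. The quotient of the same ring by a central element of square zero has finite global dimension. Neither the polynomial identity nor the right Noetherian hypothesis can be dropped from Theorem \ref{thm:PI0} (Remark \ref{rem:morita}). We do not treat noncentral normal elements outside the PI case, so our theorems do not contain all the existence results of \cite{YZ99,WZ01}.

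The construction of the lift comes from \cite[\S5]{Lyu}: correct the differential on injective hulls, take a union, and complete. See \cite{Low05} for the general obstruction theory and \cite{Ric91} for related lifting theorems for tilting complexes. In the commutative case the obstruction vanishes by biduality, and the lift is recognized as dualizing by localization. Neither argument is available here. We replace the first by a reduction to simple bimodules (Proposition \ref{prop:simple}), and the second by a boundedness criterion (Lemma \ref{lem:bidual}).

After the preliminaries of \S\ref{sec:dual}, we treat square-zero ideals in \S\ref{sec:sq} and central elements in \S\ref{sec:central}. In \S\ref{sec:bimod} we study bimodules over PI rings, and in \S\ref{sec:PI} we prove the main theorem. We apply it to catenarity in \S\ref{sec:cat}. The counterexamples are in \S\ref{sec:ex}.

\medskip
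Two groups of standard results are used throughout.

\begin{Fact}\label{fact:complete}
Let $f$ be a central element of a ring $R$, and let $X\in D(R)$. Write $X\dq f=\Cone(f:X\to X)$. We call $X$ \emph{derived complete} if $R\lim(\cdots\xrightarrow{f}X\xrightarrow{f}X)=0$. This depends only on the underlying complex of $\bZ[x]$-modules, with $x$ acting as $f$, so \cite[Tag 091N]{stacks} applies. Thus $X$ is derived complete if and only if all $H^i(X)$ are. Derived complete modules include the $f$-adically complete ones and are closed under cokernels. A derived complete module $H$ with $H=fH$ is zero. We need the following consequences; for the first two, note that $H^i(X)/fH^i(X)$ embeds in $H^i(X\dq f)$.
\begin{enumerate}
\item If $X$ is derived complete and $H^i(X\dq f)=0$, then $H^i(X)=0$.
\item Suppose $R$ is left Noetherian and $f$-adically complete. Then $X\in\Db(R)$ if and only if $X$ is derived complete and $X\dq f\in\Db(R)$.
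\item A derived complete module whose $f$-power torsion is killed by a single power of $f$ is $f$-adically complete.
\end{enumerate}
\end{Fact}

\begin{Fact}\label{fact:PI}
A PI ring is a ring satisfying a monic polynomial identity. For $(i)$--$(iii)$ see \cite[Chapter 13]{MR01}.
\begin{enumerate}
\item (Rowen) Every nonzero ideal of a semiprime PI ring contains a nonzero central element.
\item (Posner) Inverting the nonzero central elements of a prime PI ring gives a finite-dimensional central simple algebra over the fraction field of the center.
\item (Kaplansky) A primitive PI ring is simple Artinian.
\item (Jategaonkar \cite{Jat74}) Over a fully bounded Noetherian ring, in particular over a Noetherian PI ring, a finite module with essential socle has finite length.
\item (Cortzen--Small \cite[\S2]{CS88}) Let $C\subseteq T$ be rings, with $C$ right Noetherian and $T$ semiprime PI. If $T$ is finite as a right $C$-module, then it is finite as a left $C$-module.
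\end{enumerate}
\end{Fact}

\section{Pseudo-dualizing complexes}\label{sec:dual}

Let $A$ be a left Noetherian ring. We always represent $K\in D^+(A)$ by a bounded below complex of injective modules. The DG ring $E_K=\Hom^\bullet_A(K,K)$ acts on $K$, commuting with $A$. This gives contravariant functors
\begin{align*}
F=F_K&=\Hom^\bullet_A(-,K):D(A)\to D(E_K),\\
G=G_K&=\RHom_{E_K}(-,K):D(E_K)\to D(A),
\end{align*}
where $G$ is computed with semi-free resolutions. The evaluation maps $\eta_X:X\to GFX$ and $\varepsilon_N:N\to FGN$ satisfy
\begin{equation}\label{eq:adj}
F(\eta_X)\circ\varepsilon_{FX}=1,\qquad G(\varepsilon_N)\circ\eta_{GN}=1.
\end{equation}

Call $K$ \emph{self-orthogonal} if $\Ext^i_A(K,K)=0$ for $i\neq0$. In that case put $B=H^0(E_K)$. The quasi-isomorphisms $E_K\leftarrow\tau_{\leq0}E_K\to B$ identify $D(E_K)$ with $D(B)$, compatibly with cohomology and restriction of scalars. This is how Definition \ref{def:dual} is to be read. Note that
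\begin{equation}\label{eq:bound}
K\in D^{\geq a}\text{ and }N\in D^{\leq0}(B)\quad\Longrightarrow\quad GN\in D^{\geq a}.
\end{equation}
Since $FA=K$, the map $H^i(\eta_X)$ is the map $\Hom(A,X[i])\to\Hom(FX,FA[i])$ induced by $F$. So the anti-equivalence in Definition \ref{def:dual} amounts to the following: $F$ and $G$ exchange $\Db(A)$ and $\Db(B)$, and $\eta$ and $\varepsilon$ are isomorphisms on these categories. Finite injective dimension means that there is an $e$ with $FM,GN\in D^{\leq e}$ for all finite modules $M,N$.

For an ideal $J$, let $K[J]\subseteq K$ be the subcomplex killed by $J$. It is a complex of injective $A/J$-modules representing $\RHom_A(A/J,K)$. For a complex $X$ of $A/J$-modules we have
\begin{equation}\label{eq:res}
F_K(X)=F_{K[J]}(X),
\end{equation}
where $E_K$ acts through the restriction map $E_K\to E_{K[J]}$. For a complex named $K_1$ we write $E_1,B_1,F_1,G_1$.

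\begin{Def}\label{def:compat}
For an $A$-bimodule $M$, put
\[M^\dagger=\Hom_A(M,K),\qquad \Phi(M)=F_K(M^\dagger).\]
Here $\Hom_A$ refers to the left action on $M$, and the right action makes $M^\dagger$ a complex of left $A$-modules. We say $M$ is \emph{compatible} with $K$ if $M^\dagger\in\Db(A)$ and $H^i\Phi(M)=0$ for $i\neq0$. A \emph{subfactor} of $A$ is a bimodule $J/J'$, where $J'\subseteq J$ are ideals.
\end{Def}

Both $(-)^\dagger$ and $\Phi$ take short exact sequences to short exact sequences of complexes. Hence compatible bimodules are closed under extensions. We have $(A/J)^\dagger=K[J]$ and $\Phi(A/J)=E_{K[J]}$, so there is an exact sequence
\begin{equation}\label{eq:E}
0\to\Phi(J)\to E_K\to E_{K[J]}\to0.
\end{equation}
Applying both functors to $0\to J/J'\to A/J'\to A/J\to0$, we see that \emph{a pseudo-dualizing complex is restrictable if and only if every subfactor of $A$ is compatible with it.} If $JM=MJ=0$, then $M^\dagger$ and $\Phi(M)$ are the same whether formed with $K$ or with $K[J]$.

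\begin{Rem}\label{rem:comm}
Let $A$ be commutative. In \cite{Lyu}, $K\in\Db(A)$ is called pseudo-dualizing if its localizations at all primes, equivalently at all maximal ideals, are dualizing in the classical sense. Then $A\to E_K$ is a quasi-isomorphism, and $\RHom_A(-,K)$ is an involution of $\Db(A)$ by \cite[Corollary 4.9]{Lyu}. So $K$ is pseudo-dualizing in our sense. It is restrictable, since $\Phi(M)\cong M$ for each subfactor $M$.

Conversely, let $I$ lie in the Jacobson radical and let $K\in\Db(A)$. Suppose $K[I]$ is pseudo-dualizing in the sense of \cite{Lyu}. By \eqref{eq:res}, $\RHom_A(A/\fm,K)$ is a shift of $A/\fm$ for every maximal ideal $\fm$. So $K_\fm$ is a classical dualizing complex by \cite[Chapter V, Proposition 3.4]{Har66}. Thus Theorems \ref{thm:PI0} and \ref{thm:central0} each imply \cite[Theorem 1.3]{Lyu}.
\end{Rem}

\begin{Lem}\label{lem:bidual}
Let $K\in D^{\geq a}(A)$ be self-orthogonal, with $B$ left Noetherian.
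\begin{enumerate}
\item If $FX\in D^{\leq0}$ and $H^0(FX)$ is a finite $B$-module, there is a distinguished triangle $X\to K^{\oplus n}\to X'$ with $FX'\in D^{\leq0}$.
\item Let $\cU\subseteq D^{\geq a}(A)$ be a class with $F(\cU)\subseteq D^{\leq0}$. Suppose each $X\in\cU$ lies in a distinguished triangle $X\to K^{\oplus n}\to X'$, where $X'$ is an iterated extension of objects of $\cU$. Then $\eta_X$ is an isomorphism for all $X\in\cU$.
\item Suppose $K\in\Db(A)$ and $F(\Db(A))\subseteq\Db(B)$. Suppose every $X\in\Db(A)$ with $FX\in D^{\leq0}$ lies in $D^{\geq a}$. Then $\eta$ is an isomorphism on $\Db(A)$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $(i)$, define $X\to K^{\oplus n}$ by generators of $H^0(FX)=\Hom_{D(A)}(X,K)$. In the triangle $FX'\to B^{\oplus n}\to FX$ the second map is surjective on $H^0$, so $FX'\in D^{\leq0}$.

For $(ii)$, let $C(X)=\Cone(\eta_X)$. This is an exact functor of $X$, as $\eta$ is defined at the DG level. We have $C(K)=0$ since $FK=E_K$. By \eqref{eq:bound}, $C(\cU)\subseteq D^{\geq a-1}$. Suppose $C(\cU)\subseteq D^{\geq m}$. For $X\in\cU$ and $X'$ as in the statement, we get $C(X')\in D^{\geq m}$, and so $C(X)\cong C(X')[-1]\in D^{\geq m+1}$. By induction $C(X)=0$.

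For $(iii)$, apply $(i)$ and $(ii)$ to $\cU=\{X\in\Db(A)\mid FX\in D^{\leq0}\}$. This class contains a shift of every object of $\Db(A)$.
\end{proof}

\begin{Lem}\label{lem:restrict}
Let $K$ be a restrictable pseudo-dualizing (resp. dualizing) complex for $A$. For every ideal $J$, the complex $K_1=K[J]$ is a restrictable pseudo-dualizing (resp. dualizing) complex for $A/J$.
\end{Lem}
\begin{proof}
By definition $K_1\in\Db(A/J)$ is self-orthogonal and $B_1$ is a quotient of $B$. By \eqref{eq:res}, $F_1$ maps $\Db(A/J)$ into $\Db(B_1)$. Choose $a$ with $K^m=0$ for $m<a$. If $X\in\Db(A/J)$ and $F_1X\in D^{\leq0}$, then $X\cong GFX\in D^{\geq a}$. By Lemma \ref{lem:bidual}$(iii)$, $X\to G_1F_1X$ is an isomorphism on $\Db(A/J)$.

For $N\in D(E_1)$, the inclusion $K_1\subseteq K$ gives a natural map $G_1N\to GN$ in $D(A)$. For $N=E_1=FK_1$ this map is the isomorphism $\eta_{K_1}$. Both functors take direct sums to products and $E_1$ generates $D(E_1)$, so it is an isomorphism for all $N$. Hence $G_1$ maps $\Db(B_1)$ into $\Db(A/J)$ and reflects isomorphisms on $\Db(B_1)$. By \eqref{eq:adj}, $N\to F_1G_1N$ is an isomorphism there. So $K_1$ is pseudo-dualizing.

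Bounds for $F$ and $G$ on finite modules give bounds for $F_1$ and $G_1$. Finally, subfactors of $A/J$ are subfactors of $A$, so $K_1$ is restrictable.
\end{proof}

\section{Square-zero ideals}\label{sec:sq}

\begin{Prop}\label{prop:sq}
Let $A$ be a left Noetherian ring and $I$ an ideal with $I^2=0$. Let $K_1$ be a pseudo-dualizing (resp. dualizing) complex for $A_1=A/I$, with $K_1^m=0$ for $m<a$. Assume the $A_1$-bimodule $I$ is compatible with $K_1$.

Then there is a pseudo-dualizing (resp. dualizing) complex $K$ for $A$ such that $K[I]=K_1$ as complexes and $K^m=0$ for $m<a$. Every $K'\in D^+(A)$ with $K'[I]\cong K_1$ is isomorphic to $K$.
\end{Prop}
\begin{proof}
We build $K$ as in \cite[Claim 5.7]{Lyu}. Let $K^m$ be the injective hull of $K_1^m$ over $A$. The $A_1$-module $K^m[I]$ is an essential extension of the injective module $K_1^m$, so $K^m[I]=K_1^m$. Injectivity gives
\[K^m/K_1^m=\Hom_A(I,K^m)=\Hom_{A_1}(I,K_1^m).\]
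Extend the differential of $K_1$ to an $A$-linear map $\delta:K\to K$ of degree $1$. It induces the differential of $I^\dagger=\Hom_{A_1}(I,K_1)$ on $K/K_1$. The map $\delta^2$ kills $K_1$, so it factors through $I^\dagger$ and has image in $K_1$. It commutes with $\delta$, so it is a $2$-cocycle of $\Phi(I)=\Hom^\bullet_{A_1}(I^\dagger,K_1)$. Since $H^2\Phi(I)=0$, we have $\delta^2=\delta g+g\delta$ for a map $g:K\to I^\dagger\to K_1$ of degree $1$. As $g^2=0$, the map $\delta-g$ is a differential on $K$ extending that of $K_1$.

The exact sequence $0\to K_1\to K\to I^\dagger\to0$ shows $K\in\Db(A)$. By \eqref{eq:E}, $K$ is self-orthogonal and
\[0\to H^0\Phi(I)\to B\to B_1\to0\]
is exact. Elements of $\Phi(I)$ kill $K_1$ and have image in $K_1$, so the ideal $H^0\Phi(I)$ has square zero. It equals $H^0F_1(I^\dagger)$, which is a finite $B_1$-module. Hence $B$ is left Noetherian.

Each finite $A$-module is an extension of two finite $A_1$-modules, and similarly for $B$ and $B_1$. So it suffices to check the remaining conditions on $A_1$-modules and $B_1$-modules. The conditions on $F$ follow from \eqref{eq:res}.

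Let $\cU$ be the image in $D(A)$ of $\{X\in\Db(A_1)\mid F_1X\in D^{\leq0}\}$. It contains $I^\dagger$, and it lies in $D^{\geq a}$ because $X\cong G_1F_1X$. For $X\in\cU$, Lemma \ref{lem:bidual}$(i)$ over $A_1$ gives a triangle $X\to K_1^{\oplus n}\to X'$ with $X'\in\cU$. The cone of the composite $X\to K_1^{\oplus n}\to K^{\oplus n}$ is an extension of $(I^\dagger)^{\oplus n}$ by $X'$. By Lemma \ref{lem:bidual}$(ii)$, $\eta$ is an isomorphism on $\cU$, and hence on every object coming from $\Db(A_1)$.

If $N$ is a finite $B_1$-module, then $N\cong F(G_1N)$. Thus $GN\cong G_1N$, and $\varepsilon_N$ is an isomorphism by \eqref{eq:adj}. This proves that $K$ is pseudo-dualizing (resp. dualizing).

For uniqueness, consider the exact sequence
\[0\to\Hom^\bullet_{A_1}(I^\dagger,K'[I])\to\Hom^\bullet_A(K,K')\to\Hom^\bullet_{A_1}(K_1,K'[I])\to0.\]
The first term is quasi-isomorphic to $\Phi(I)$, so it has no $H^1$. Hence there is a map $u:K\to K'$ restricting to a homotopy equivalence $K_1\to K'[I]$. The induced map on the quotients is obtained by applying $\Hom_{A_1}(I,-)$, so it is also a homotopy equivalence. Thus $u$ is a quasi-isomorphism.
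\end{proof}

\section{Formal lifting along central elements}\label{sec:central}

\begin{Thm}\label{thm:central}
Let $A$ be a left Noetherian ring, complete with respect to a polycentral ideal $I$. Then $K\mapsto K[I]$ is a bijection from the isomorphism classes of restrictable pseudo-dualizing (resp. dualizing) complexes for $A$ to those for $A/I$.
\end{Thm}

For example, by Remark \ref{rem:comm}, such a ring $A$ has a dualizing complex whenever $A/I$ is commutative and has a classical one.

The proof treats one central element at a time. The Artin--Rees lemma holds for a central element $f$ of a left Noetherian ring, with the usual proof, because the Rees ring is a quotient of $A[x]$.

\begin{Lem}\label{lem:quotcomplete}
Let $A$ be left Noetherian and $I$-adically complete. Let $J$ be an ideal, and let $f\in I$ be central modulo $J$. Then $A/J$ is $f$-adically complete.
\end{Lem}
\begin{proof}
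The image of $f$ lies in the Jacobson radical of $A/J$. So $A/J$ is $f$-adically separated, by the lemmas of Artin--Rees and Nakayama. Any series $\sum_nf^na_n$ converges $I$-adically in $A$. Its sum differs from $\sum_{n<m}f^na_n$ by $f^m\sum_{n\geq m}f^{n-m}a_n$. So the series converges $f$-adically in $A/J$.
\end{proof}

\begin{Prop}\label{prop:central}
Let $A$ be a left Noetherian ring, $f$-adically complete for a central element $f$. Let $K_1$ be a restrictable pseudo-dualizing (resp. dualizing) complex for $A/fA$. Then there is a restrictable pseudo-dualizing (resp. dualizing) complex $K$ for $A$ with $K[f]\cong K_1$. Every $K'\in\Db(A)$ with $K'[f]\cong K_1$ is isomorphic to $K$.
\end{Prop}
\begin{proof}
Put $A_n=A/f^nA$, and choose $a$ with $K_1^m=0$ for $m<a$.

\emph{Step 1: construction.} For $n\geq1$, the square-zero ideal $f^nA/f^{n+1}A$ of $A_{n+1}$ is a quotient of the bimodule $A_1$. So it is compatible with $K_1$, and hence with any complex over $A_n$ that restricts to $K_1$. Proposition \ref{prop:sq} gives successively pseudo-dualizing complexes $K_n$ for $A_n$, zero in degrees $<a$, with $K_{n+1}[f^n]=K_n$. Let $K_\infty=\bigcup_nK_n$.

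Each $K^m_\infty$ is injective over $A$, by Baer's criterion. Indeed, by Artin--Rees a map from a left ideal $L$ to $K_\infty^m$ factors as $L\to L/(L\cap f^nA)\to K_n^m$ for large $n$, and the second map extends to $A_n$.

Let $K\in D^{\geq a-1}(A)$ be the derived completion
\[K=\RHom_{\bZ[x]}\big((\bZ[x^{\pm1}]/\bZ[x])[-1],K_\infty\big),\]
where $x$ acts as $f$. Then $K$ is derived complete, and $f$ acts invertibly on the cone of $K_\infty\to K$. Hence $K[f^n]\cong K_n$ for all $n$. From now on we identify $K_1$ with $K[f]$. Since $\RHom$ commutes with $R\lim$ in the second variable, all values of $F$ and $G$ are derived complete.

\emph{Step 2: every subfactor $M=J/J'$ is compatible with $K$.} Suppose first that a power of $f$ kills $M$. By Artin--Rees, $J\cap f^nA\subseteq J'$ for large $n$, so $M$ is isomorphic to a subfactor of $A_n$. The $f$-adic filtration of $A_n$ then gives a finite filtration of $M$ whose factors are isomorphic to subfactors of $A_1$. These are compatible, and so $M$ is.

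Suppose next that $f$ is injective on $M$. The complexes $M^\dagger$ and $\Phi(M)$ are derived complete, and
\[M^\dagger\dq f\cong(M/fM)^\dagger[1],\qquad\Phi(M)\dq f\cong\Phi(M/fM).\]
So $M$ is compatible by the first case and Fact \ref{fact:complete}. A general subfactor is an extension of subfactors of these two kinds. Taking $M=A$, we find that $K$ lies in $\Db(A)$ and is self-orthogonal.

\emph{Step 3: $B$ is left Noetherian and $f$-adically complete.} By Step 2, $H^0\Phi$ preserves the exactness of
\[0\to A[f^n]\to A\to f^nA\to0\quad\text{and}\quad0\to f^nA\to A\to A_n\to0.\]
Thus $B[f^n]=H^0\Phi(A[f^n])$ and $B/fB=B_1$. The ideals $A[f^n]$ stabilize, so the $B[f^n]$ do. Since $B=FK$ is derived complete, it is $f$-adically complete by Fact \ref{fact:complete}$(iii)$. Its associated graded ring is a quotient of $B_1[x]$. Hence $B$ is left Noetherian.

\emph{Step 4: the conditions on $F$ and $\eta$.} Let $X\in\Db(A)$. The cohomology modules of $X\dq f$ are finite $A_1$-modules, so $(FX)\dq f\cong F(X\dq f)[1]$ lies in $\Db(B)$. By Fact \ref{fact:complete}$(ii)$, $FX\in\Db(B)$.

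Now suppose $FX\in D^{\leq0}$. Represent $X$ by a bounded complex of finite modules, and choose $n$ so that $f$ is injective on $f^nX$. Then $Y=(X\dq f)[-1]$ is represented by the complex of finite $A_{n+1}$-modules
\[\Cone(f:X/f^nX\to X/f^{n+1}X)[-1].\]
We have $FY\cong(FX)\dq f\in D^{\leq0}$. Since $K_{n+1}\in D^{\geq a}$ is pseudo-dualizing, \eqref{eq:bound} and \eqref{eq:res} give $Y\in D^{\geq a}$. By Fact \ref{fact:complete}$(i)$, $X\in D^{\geq a-1}$. This bound does not depend on $n$. So Lemma \ref{lem:bidual}$(iii)$ shows that $\eta$ is an isomorphism on $\Db(A)$.

\emph{Step 5: the conditions on $G$ and $\varepsilon$.} If $N$ is a finite $B_1$-module, then $N\cong F(G_1N)$. By Step 4 and \eqref{eq:adj}, $GN\cong G_1N$ and $\varepsilon_N$ is an isomorphism. It follows that, for any $N\in\Db(B)$, we have $G(N\dq f)\in\Db(A)$ and $\varepsilon_{N\dq f}$ is an isomorphism. Fact \ref{fact:complete}$(ii)$ gives $GN\in\Db(A)$. The cone of $\varepsilon_N$ lies in $\Db(B)$ and $f$ acts invertibly on it, so it is zero. Thus $K$ is pseudo-dualizing. It is restrictable by Step 2.

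Suppose $F_1$ and $G_1$ send finite modules into $D^{\leq e}$. For a finite $A$-module $M$, the cohomology of $M\dq f$ consists of finite $A_1$-modules in degrees $-1$ and $0$. Hence $(FM)\dq f\in D^{\leq e}$, and so $FM\in D^{\leq e}$. The same argument applies to $G$. So $K$ is dualizing if $K_1$ is.

\emph{Step 6: uniqueness.} Put $\Psi(M)=\Hom_A^\bullet(M^\dagger,K')$. This is an exact functor of the subfactor $M$. Its values are derived complete because $K'$ is, and $\Psi(M)\cong\Phi(M)$ when $fM=0$. The argument of Step 2 therefore shows that $\Psi(M)$ has cohomology only in degree $0$. In particular $H^1\Psi(fA)=0$. So the given isomorphism, viewed as an element of $H^0\Psi(A_1)$, lifts to a map $u:K\to K'$.

The cone $C$ of $u$ lies in $\Db(A)$ and has $\RHom_A(A_1,C)=0$. Hence $\RHom_A(M,C)=0$ for every $A_1$-module $M$, and so $\RHom_A(A\dq f,C)=0$. That is, $C\dq f=0$, and $C=0$.
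\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:central}]
Let $I_j=(f_1,\dots,f_j)$, with $f_j$ central modulo $I_{j-1}$ and $I_r=I$. By Lemma \ref{lem:quotcomplete}, $A/I_{j-1}$ is $f_j$-adically complete. Restriction from $A/I_{j-1}$ to $A/I_j$ is well defined by Lemma \ref{lem:restrict} and bijective by Proposition \ref{prop:central}. Compose these bijections.
\end{proof}

\section{Bimodules over PI rings}\label{sec:bimod}

In this section $A$ is a Noetherian PI ring, and bimodules are finite on both sides. For a prime ideal $P$, let $Z_P$ be the center of $A/P$. Let $Q_P$ be the simple Artinian ring obtained from $A/P$ by inverting $Z_P\setminus\{0\}$. Localizing at these central elements gives, for $X,Y\in\Db(A/P)$, a natural isomorphism
\begin{equation}\label{eq:generic}
\begin{split}
&\Ext^i_{A/P}(X,Y)\otimes_{Z_P}\operatorname{Frac}(Z_P)\\
&\qquad\cong\bigoplus_l\Hom_{Q_P}\big(Q_P\otimes_AH^{l-i}(X),\,Q_P\otimes_AH^l(Y)\big).
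\end{split}
\end{equation}
A summand on the right is nonzero exactly when both of its arguments are.

\begin{Lem}\label{lem:elem}
\leavevmode
\begin{enumerate}
\item If a nonzero left or right $Q_P$-module is finite over $A/P$, then $A/P=Q_P$.
\item Every bimodule has a finite filtration in which each factor has a prime right annihilator $P$ and is torsion-free over $Z_P$.
\end{enumerate}
\end{Lem}
\begin{proof}
In $(i)$, $Q_P$ is a summand of a finite sum of copies of the module, so it is finite over $A/P$. For $0\neq z\in Z_P$ the chain $z^{-n}(A/P)$ then stabilizes, so $z$ is a unit in $A/P$.

For $(ii)$, take a nonzero sub-bimodule whose right annihilator $P$ is as large as possible. Then $P$ is prime. The kernel of a nonzero $z\in Z_P$ on it is a sub-bimodule with larger annihilator, hence zero. Pass to the quotient and repeat.
\end{proof}

The next lemma is a variant of a finiteness theorem of Stafford and Zhang \cite[\S3]{SZ94}. We prove the form we need.

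\begin{Lem}\label{lem:finite}
Let $C$ be another Noetherian PI ring, $M$ an $(A,C)$-bimodule finite on both sides, and $N$ a finite $A$-module. Then each $\Ext^i_A(M,N)$ is a finite left $C$-module.

Consequently, if $K$ is pseudo-dualizing for $A$, then $M^\dagger\in\Db(A)$ for every $A$-bimodule $M$.
\end{Lem}
\begin{proof}
By Noetherian induction, assume the first assertion for all proper quotients of $A$. Suppose $N$ is killed by a nonzero ideal $J$. There is a spectral sequence of $C$-modules
\[\Ext^p_{A/J}(\Tor^A_q(A/J,M),N)\Longrightarrow\Ext^{p+q}_A(M,N).\]
The $\Tor$ groups are finite over $A/J$, as one sees by resolving $M$. They are finite over $C$, as one sees by resolving the right module $A/J$. So the assertion holds for such $N$.

If $A$ is not prime, every $N$ is an extension of two such modules. So assume $A$ is prime, with center $Z$. The $Z$-torsion submodule of $N$ is killed by a nonzero ideal, so we may assume $N$ is torsion-free.

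A surjection $A^{\oplus n}\to M$ splits after inverting $Z\setminus\{0\}$. So multiplication by some nonzero $z\in Z$ on $M$ factors through $A^{\oplus n}$. For $i>0$, $\Ext^i_A(M,N)$ is then killed by $z$. Hence it is a quotient of $\Ext^{i-1}_A(M,N/zN)$, which is finite.

For $i=0$, we may assume $M$ is nonzero and torsion-free over $Z$. Then $N$ embeds in some $M^{\oplus n}$, so we may assume $N=M$. Let $T$ be the ring of $A$-endomorphisms of $M$, acting on the right. It is torsion-free over $Z$ and becomes a finite-dimensional simple algebra over $\operatorname{Frac}(Z)$, so it is prime and PI. Evaluation at generators of ${}_AM$ embeds $T$ in some $M^{\oplus r}$ as a right $C$-module. So $T$ is finite on the right over the image of $C$. By Fact \ref{fact:PI}$(v)$ it is finite on the left, as required.

For the last assertion, $M^\dagger$ is bounded because $FM$ is. Its cohomology is finite by the first assertion, applied to the cohomology modules of $K$.
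\end{proof}

\begin{Prop}\label{prop:simple}
Let $K$ be a pseudo-dualizing complex for $A$, and $M$ a bimodule. If every simple subquotient bimodule of $M$ is compatible with $K$, then so is $M$.
\end{Prop}
\begin{proof}
Suppose not. Replace $M$ by an incompatible subquotient whose right annihilator $P$ is as large as possible. Some factor in the filtration of Lemma \ref{lem:elem}$(ii)$ is incompatible. So we may assume that $P$ is prime and $M$ is torsion-free over $Z_P$. If $A/P$ were Artinian, then $M$ would have finite length as a bimodule and would be compatible. Hence $A/P\neq Q_P$.

By Lemma \ref{lem:finite}, $M^\dagger$ and $K[P]$ lie in $\Db(A/P)$. So there is an $i\neq0$ for which
\[H=H^i\Phi(M)=\Ext^i_{A/P}(M^\dagger,K[P])\]
is nonzero, and $H$ is a finite $B$-module. Let $0\neq z\in Z_P$. The bimodule $M/Mz$ is compatible, by the choice of $P$. The sequence $0\to M\xrightarrow{z}M\to M/Mz\to0$ shows that $z$ acts surjectively on $H$. It acts $B$-linearly and $H$ is Noetherian, so it acts bijectively. Thus $H$ is a vector space over $\operatorname{Frac}(Z_P)$.

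By \eqref{eq:generic}, $H$ has a $B$-module summand $\Hom_{Q_P}(V,W)$, where $V$ and $W=Q_P\otimes_AH^l(K[P])$ are nonzero and $B$ acts through $W$. Since $Q_P$ is a summand of some $V^{\oplus n}$, the $B$-module $W$ is a summand of $H^{\oplus n}$. So $W$ is finite over $B$.

Let $W_0$ be the image of $H^l(K[P])$ in $W$. For each nonzero $z\in Z_P$, the ascending chain of $B$-submodules $z^{-n}W_0$ stabilizes, so $z^{-1}W_0=W_0$. Therefore $W=W_0$ is finite over $A/P$. Lemma \ref{lem:elem}$(i)$ gives $A/P=Q_P$, a contradiction.
\end{proof}

Let $M$ be a simple bimodule, with left annihilator $P'$ and right annihilator $P$. Both ideals are prime, and the nonzero elements of $Z_{P'}$ and $Z_P$ act bijectively on $M$. By Lemma \ref{lem:elem}$(i)$, $A/P'$ and $A/P$ are simple Artinian. Write $S'_M$ and $S_M$ for their respective simple left modules.

\begin{Lem}\label{lem:simple}
Let $K$ be pseudo-dualizing and $M$ a simple bimodule. Then $M$ is compatible with $K$ if and only if $F(S'_M)$ and $F(S_M)$ are concentrated in one and the same degree.
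\end{Lem}
\begin{proof}
As left modules, $M$ is a sum of copies of $S'_M$, and $A/P$ is a sum of copies of $S_M$. So $M^\dagger$ has cohomology in the same degrees as $F(S'_M)$, and $K[P]$ in the same degrees as $F(S_M)$. Both sets of degrees are nonempty, since $F$ is faithful. By \eqref{eq:generic}, $H^i\Phi(M)\neq0$ exactly when $i$ is an element of the second set minus an element of the first.
\end{proof}

\begin{Lem}\label{lem:links}
An integer-valued function $d$ on the isomorphism classes of simple $A$-modules is a degree function if and only if $d(S'_M)=d(S_M)$ for every simple subfactor $M$ of $A$.
\end{Lem}
\begin{proof}
Let $0\to S'\to N\to S\to0$ be a nonsplit extension of simple modules, with annihilators $P'$ and $P$. Then $P'P$ kills $N$. The ideal $P'\cap P$ does not, because $A/(P'\cap P)$ is semisimple. So $(P'\cap P)/P'P$ is a nonzero $(A/P',A/P)$-bimodule. A simple quotient $M$ of it has $S'_M\cong S'$ and $S_M\cong S$. This proves ``if.''

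Conversely, let $d$ be a degree function and $M=J/J'$ a simple subfactor. Choose a left ideal $L$ maximal subject to $L\cap J=J'$. Then $A/L$ is an essential extension of the semisimple module $M$, so it has finite length by Fact \ref{fact:PI}$(iv)$. Its annihilator $J''$ contains a product of primitive ideals, so $A/J''$ is Artinian. Since $J'\subseteq J''\subseteq L$, the bimodule $M$ embeds in $A/J''$. It lies in a single block of this ring, so $S'_M$ and $S_M$ belong to that block. Any two simple modules in a block of an Artinian ring are joined by a chain of nonsplit extensions. Hence $d(S'_M)=d(S_M)$.
\end{proof}

\begin{Cor}\label{cor:type}
A pseudo-dualizing complex for a Noetherian PI ring is restrictable if and only if it has type $d$ for some degree function $d$.
\end{Cor}
\begin{proof}
By Proposition \ref{prop:simple}, $K$ is restrictable if and only if all simple subfactors are compatible. For a simple module $S$ with annihilator $P$, the subfactor $M=A/P$ is simple and $S'_M=S_M=S$. The assertion now follows from Lemmas \ref{lem:simple} and \ref{lem:links}.
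\end{proof}

\section{Formal lifting over PI rings}\label{sec:PI}

\begin{Thm}\label{thm:PI}
Let $A$ be a Noetherian PI ring, complete with respect to an ideal $I$.
\begin{enumerate}
\item For every degree function $d$ on $A$, the map $K\mapsto K[I]$ is a bijection from the isomorphism classes of pseudo-dualizing (resp. dualizing) complexes of type $d$ for $A$ to those for $A/I$.
\item A pseudo-dualizing (resp. dualizing) complex for $A/I$ lifts to a restrictable one for $A$ if and only if it has type $d$ for a degree function $d$ on $A$.
\end{enumerate}
\end{Thm}

The following lemma reduces the theorem to the two cases already treated.

\begin{Lem}\label{lem:chain}
Let $I$ be an ideal of a Noetherian PI ring $A$. There are ideals $0=I_0\subseteq I_1\subseteq\dots\subseteq I_r=I$ such that each $I_j/I_{j-1}$ either has square zero or is generated by a central element of $A/I_{j-1}$.
\end{Lem}
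\begin{proof}
By the ascending chain condition, it suffices to find a nonzero $I_1$ when $I\neq0$. Let $\mathfrak n$ be the prime radical of $A$, which is nilpotent. If $I\cap\mathfrak n\neq0$, take the last nonzero power of $I\cap\mathfrak n$. Otherwise $I$ embeds in $A/\mathfrak n$, and Fact \ref{fact:PI}$(i)$ gives a nonzero $f\in I$ that is central modulo $\mathfrak n$. For all $b\in A$ we have $fb-bf\in I\cap\mathfrak n=0$. Take $I_1=fA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PI}]
Choose $I_j$ as in Lemma \ref{lem:chain}. All the rings $A/I_j$ have the same simple modules, and $d$ is a degree function on each of them. By \eqref{eq:res}, a complex over $A/I_{j-1}$ has type $d$ if and only if its restriction to $A/I_j$ does. By Corollary \ref{cor:type} and Lemma \ref{lem:restrict}, restriction takes pseudo-dualizing (resp. dualizing) complexes of type $d$ to complexes of the same kind. We show that it is bijective for each $j$.

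Let $K_1$ be such a complex for $A/I_j$. It is restrictable by Corollary \ref{cor:type}. If $I_j/I_{j-1}$ is generated by a central element, then $K_1$ has a unique lift by Lemma \ref{lem:quotcomplete} and Proposition \ref{prop:central}.

Otherwise $I_j/I_{j-1}$ has square zero, so it is an $A/I_j$-bimodule, finite on both sides. Each simple subquotient $M$ of it is a subfactor of $A$, so $d(S'_M)=d(S_M)$ by Lemma \ref{lem:links}. By Lemma \ref{lem:simple} and Proposition \ref{prop:simple}, applied over $A/I_j$, the bimodule $I_j/I_{j-1}$ is compatible with $K_1$. So $K_1$ has a unique lift by Proposition \ref{prop:sq}.

This proves $(i)$. Part $(ii)$ follows from $(i)$ and Corollary \ref{cor:type}.
\end{proof}

\begin{Cor}\label{cor:exist}
Let $A$ be a Noetherian PI ring, complete with respect to an ideal $I$. Suppose $A/I$ is a module-finite algebra over a commutative ring $R$, where $R$ is finitely generated over a field or over $\bZ$, or is a Noetherian local ring with a classical dualizing complex. Then $A$ has a normalized dualizing complex.
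\end{Cor}

We do not assume that $R$ lifts to a subring of $A$, central or otherwise.

\begin{proof}
In each case $R$ has a classical dualizing complex $\omega$ such that $\RHom_R(R/\fm,\omega)$ lies in degree $0$ for all maximal ideals $\fm$. In the local case, shift a given one. In the other cases, write $R$ as a quotient of a polynomial ring $T$ and take $\RHom_T(R,T)[\dim T]$.

Put $K_1=\RHom_R(A/I,\omega)$. By adjunction and biduality over $R$, we have $B_1=(A/I)^{op}$, and both $F_1$ and $G_1$ are $\RHom_R(-,\omega)$. So $K_1$ is dualizing. It is normalized, because each simple $A/I$-module is a finite-dimensional vector space over some $R/\fm$. Apply Theorem \ref{thm:PI} with $d=0$.
\end{proof}

\section{Codimension functions}\label{sec:cat}

As in the commutative case, a lifted complex controls chains of prime ideals.

\begin{Thm}\label{thm:cat}
Let $A$ be a Noetherian PI ring with a restrictable pseudo-dualizing complex $K$. Then there is a function $c:\Spec(A)\to\bZ$ with $c(P')=c(P)+1$ whenever $P\subsetneq P'$ are adjacent primes. In particular $A$ is catenary.
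\end{Thm}
\begin{proof}
Let $P$ be a prime. Since $K[P]$ is self-orthogonal over $A/P$, \eqref{eq:generic} shows that $Q_P\otimes_AH^i(K[P])\neq0$ for at most one $i$. Suppose there is no such $i$. Then a nonzero $z\in Z_P$ kills the cohomology of the bounded complex $K[P]=F(A/P)$, so $F(z)$ is nilpotent. This contradicts the faithfulness of $F$. Let $c(P)$ be the unique such $i$.

Let $P\subsetneq P'$ be adjacent. By Lemma \ref{lem:restrict} we may assume $P=0$. Choose a nonzero central $z\in P'$, so that $P'$ is minimal over $zA$. Let $\rho$ be the reduced rank at $P'$. This is the nonnegative additive function on finite modules killed by a power of $z$ that equals the length of $Q_{P'}\otimes_AN$ when $N$ is killed by the radical of $zA$. It vanishes on modules killed by an ideal not contained in $P'$.

We claim that $\rho(H^i(M^\dagger))=0$ for $i\neq c(P')$ and every subfactor $M$ of $A/zA$. By Lemma \ref{lem:elem}$(ii)$, we may assume that the right annihilator of $M$ is a prime containing $z$. This prime kills $M^\dagger$, so we may assume it is $P'$. Then the claim follows from \eqref{eq:generic}, since $\Phi(M)=\RHom_{A/P'}(M^\dagger,K[P'])$ lies in degree $0$.

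Next, $\chi(N)=\rho(N/zN)-\rho(N[z])$ is additive on finite $A$-modules. It vanishes if $N$ is killed by a nonzero prime $P''$. Indeed, if $z\in P''$ the two terms agree, and if $z\notin P''$ then $P''\not\subseteq P'$ and both terms are zero. So $\chi$ vanishes on torsion modules, and is therefore proportional to the length of $Q_0\otimes_AN$. Also $\chi(A)=\rho(A/zA)>0$.

For $H=H^{c(0)}(K)$ we conclude that $\rho(H/zH)\geq\chi(H)>0$. But $H/zH$ embeds in $H^{c(0)+1}((A/zA)^\dagger)$. The claim gives $c(P')=c(0)+1$.
\end{proof}

Combining this with Theorem \ref{thm:PI} gives the next corollary. For complete semilocal PI algebras over a field it is due to Wu and Zhang \cite{WZ01}.

\begin{Cor}
Let $A$ be a Noetherian PI ring, complete with respect to an ideal $I$. If $A/I$ has a pseudo-dualizing complex whose type is a degree function on $A$, then $A$ is catenary. In particular, the rings of Corollary \ref{cor:exist} are catenary.
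\end{Cor}

\section{Remarks on the hypotheses}\label{sec:ex}

The following example shows that the mere existence of a dualizing complex does not lift, in the setting of either Theorem \ref{thm:PI0} or Theorem \ref{thm:central0}.

\begin{Thm}\label{thm:example}
There are a Noetherian PI $\bQ$-algebra $A$, an ideal $I$ with $I^2=0$, and a central element $f\in I$ with the following properties.
\begin{enumerate}
\item $A/I$ is a commutative regular domain of dimension $2$.
\item $A/fA$ has finite global dimension, so it is a dualizing complex for itself.
\item $A$ has no pseudo-dualizing complex.
\end{enumerate}
\end{Thm}
\begin{proof}
Let $k=\bQ(t_1,t_2,\dots)$. Let $R$ be the semilocalization of $k[x,y]$ at $\fm_1=(x,y)$ and $\fm_2=(x-1)$. These ideals have heights $h_1=2$ and $h_2=1$, and residue fields $k$ and $k(y)\cong k$. Fix surjections $\pi_i:R\to k$ with kernels $\fm_iR$. Let $k_{ij}$ be the $R$-bimodule $k$, with left action through $\pi_i$ and right action through $\pi_j$. Put
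\[I=k_{11}\oplus k_{22}\oplus k_{12},\qquad A=R\ltimes I,\qquad f=(1,1,0)\in I.\]
The trivial extension $A$ is Noetherian and satisfies $[x_1,x_2][x_3,x_4]=0$. The element $f$ is central, and $(i)$ holds.

For $(ii)$, the Chinese remainder theorem gives $A':=A/fA=R\ltimes k_{12}$. Each complex $N$ of $R$-modules, viewed over $A'$, lies in a distinguished triangle
\[k_{12}\otimes^L_RN\to A'\otimes^L_RN\to N.\]
Let $N$ be a module, and put $N'=k_{12}\otimes^L_RN$. Since $k_{12}\otimes_R^Lk_{12}=0$, the triangle for $N'$ gives $N'\cong A'\otimes^L_RN'$. As $R$ has global dimension $2$, both $A'\otimes_R^LN$ and $A'\otimes_R^LN'$ are represented by complexes of projectives in degrees $[-4,0]$. So $N$ has projective dimension at most $5$ over $A'$. Every $A'$-module is an extension of two such modules. The same argument works on the right.

For $(iii)$, suppose $K$ is pseudo-dualizing for $A$. The complex $K_1=K[I]$ is nonzero, and it lies in $\Db(R)$ by Lemma \ref{lem:finite}. So it is perfect. By the self-duality of the Koszul complex,
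\[V_i:=\RHom_R(R/\fm_iR,K_1)\cong(R/\fm_iR\otimes^L_RK_1)[-h_i].\]
The complex $k_{ij}^\dagger$ is $V_i$, with $R$ acting through $\pi_j$. Hence
\[\Phi(I)\cong\Hom^\bullet_k(V_1,V_1)\oplus\Hom^\bullet_k(V_2,V_2)\oplus\Hom^\bullet_k(V_1,V_2).\]
Since $K$ is self-orthogonal, \eqref{eq:E} gives
\begin{equation}\label{eq:neg}
H^n\Phi(I)\cong\Ext^{n-1}_R(K_1,K_1)\qquad(n<0).
\end{equation}

Let $\ell\geq0$ be the largest difference between two degrees in which the same $V_i$ has nonzero cohomology. Then $H^{-\ell}\Phi(I)\neq0$. The minimal free complexes representing the $(K_1)_{\fm_i}$ have length at most $\ell$, so $\Ext^n_R(K_1,K_1)=0$ for $n<-\ell$. By \eqref{eq:neg}, $\ell=0$.

So each $(K_1)_{\fm_i}$ is a free module placed in a single degree. The two agree at the generic point of $R$ and are not both zero. Hence both are nonzero and lie in the same degree $s$. Then $V_1$ lies in degree $s+2$ and $V_2$ in degree $s+1$, so $H^{-1}\Phi(I)\neq0$. But $\Ext^{-2}_R(K_1,K_1)=0$, which contradicts \eqref{eq:neg}.
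\end{proof}

\begin{Rem}\label{rem:morita}
The classical rings without Morita duality (cf. \cite{RZ59}) show that both hypotheses on the ring in Theorem \ref{thm:PI} are needed. Suppose $I^2=0$ and $A/I$ is semisimple, and take the normalized dualizing complex $K_1=A/I$. Any lift $K$ lies in a triangle $K_1\to K\to I^\dagger$. So $K\notin\Db(A)$ unless $I^\dagger$ is finite.

First let $C\subseteq D$ be division rings, with $D$ finite-dimensional over $C$ on the right but not on the left \cite[\S5.9]{Coh95}. Let $I={}_DD_C$ and $A=(D\times C)\ltimes I$. Then $A$ is Artinian on both sides, but $I^\dagger={}_CD$ is not finite.

Next let $\sigma$ be an endomorphism of a field $k$ with $[k:\sigma(k)]=\infty$. Let $I=k$ with right action through $\sigma$, and $A=k\ltimes I$. Then $A$ is a left Artinian PI ring. Here $I^\dagger$ is $k$ with scalars acting through $\sigma$, which again is not finite.
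\end{Rem}

\end{document}
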